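\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\V}{\mathcal V}
\def\ent{\mathrm{ent}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\begin{frontmatter}

\title{The values of the adjoint algebraic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of values of the adjoint algebraic entropy is determined for endomorphisms of arbitrary groups. The finite values are exactly the logarithms of the orders of the finite perfect groups, and the same description holds inside every variety of groups. For Abelian groups this reduces to the zero-or-infinity dichotomy of Dikranjan, Giordano Bruno and Salce. As an application, we answer a question of Dikranjan and Giordano Bruno: the dichotomy holds for nilpotent, and even for virtually solvable, groups, but it fails in general, the least positive value being $\log 60$. For two or more commuting endomorphisms, the finite values in a variety are exactly the logarithms of the orders of the derived subgroups of its finite members. On Abelian groups, the dichotomy is extended to the actions of all countably infinite cancellative amenable monoids.
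\end{abstract}

\end{frontmatter}

\section{Introduction}

Algebraic entropy goes back to Adler, Konheim and McAndrew \cite{AKM} and to Weiss \cite{W}, and its theory for Abelian groups was developed in \cite{DGSZ}. In 2010 Dikranjan, Giordano Bruno and Salce \cite{DGS} introduced an adjoint version, based on subgroups of finite index instead of finite subgroups. Later work dealt with the Abelian groups of zero adjoint entropy \cite{SZ}, with the relation to topological entropy \cite{G}, and with vector spaces \cite{GS}. The definition was carried over to arbitrary groups by Dikranjan and Giordano Bruno \cite{DG}.

The adjoint algebraic entropy of an endomorphism $\phi$ of a group $G$ records how fast the index of a subgroup grows when the subgroup is intersected with its successive preimages:
$$\ent^\star(\phi)=\sup\left\{\lim_{n\to\infty}\frac{\log[G:N\cap\phi^{-1}N\cap\ldots\cap\phi^{-n+1}N]}{n}:\ [G:N]<\infty\right\}.$$
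The main result of \cite{DGS} is the Dichotomy Theorem \cite[Theorem 7.6]{DGS}: if $G$ is Abelian, then $\ent^\star(\phi)\in\{0,\infty\}$. Problem 6.2.6 of \cite{DG} asks whether this remains true for arbitrary groups, or at least for nilpotent groups. We are not aware of an earlier answer to either question.

We determine all the values that occur. Let $\V$ be a variety of groups, possibly the variety of all groups. We prove in Theorem \ref{main} that the finite values of $\ent^\star$ on endomorphisms of groups in $\V$ form the set
\begin{equation}\label{val1}
\{\log|P| : P\in\V \text{ is finite and } P=P'\}.
\end{equation}
When $\V$ is the variety of Abelian groups, this is the Dichotomy Theorem. For arbitrary groups, the list of values begins with
$$0,\quad \log 60,\quad \log 120,\quad \log 168,\quad \log 336,\quad \log 360.$$
Thus the dichotomy fails in general, whereas it holds for all solvable groups.

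The answer changes when one endomorphism is replaced by $d\geq2$ commuting ones. The finite values in $\V$ then form the set
\begin{equation}\label{val2}
\{\log|E'| : E\in\V \text{ is finite}\}.
\end{equation}
In particular, the logarithm of every positive integer occurs already on nilpotent groups of class at most two. On Abelian groups, by contrast, the dichotomy persists for every action of a countably infinite cancellative amenable monoid (Theorem \ref{abelian}). By duality, the algebraic entropy of such an action by continuous endomorphisms of a compact Abelian group is zero or infinite. This was known for one endomorphism \cite[Corollary 7.8]{DGS}; for infinite countable amenable groups, the case of full shifts is treated by Bai and Liang \cite[Proposition 4.10]{BL}.

Section \ref{def-sec} contains the definitions and some standard tools. In Section \ref{ex-sec} we realize the values in \eqref{val1} and \eqref{val2}. Section \ref{ab-sec} proves the dichotomy for actions on Abelian groups, independently of \cite{DGS}. Sections \ref{perf-sec} and \ref{comm-sec} show that no other values occur. The former uses group shifts, in the spirit of Kitchens \cite{K} and Wibmer \cite{Wi}; the main point is to find a perfect open subgroup on which an inverse of the shift acts. The results are put together in Section \ref{main-sec}, where we also describe the endomorphisms of zero adjoint entropy.

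Throughout, $G'$ is the derived subgroup of $G$, and $G$ is \emph{perfect} if $G=G'$; the trivial group counts as perfect. We write $G^X$ and $G^{(X)}$ for the unrestricted and the restricted direct power, $\N=\{0,1,2,\ldots\}$ and $\N_+=\N\setminus\{0\}$.

\section{Definition and basic properties}\label{def-sec}

Let $\CC(G)$ be the family of the \emph{normal} subgroups of finite index of a group $G$. Every subgroup of finite index contains one of these, so the supremum defining $\ent^\star(\phi)$ may be taken over $\CC(G)$.

Let $S$ be a cancellative monoid. An \emph{action} of $S$ on $G$ is a monoid homomorphism $\alpha:S\to\End(G)$; we usually write $s$ for $\alpha(s)$. For $N\in\CC(G)$ and a finite set $F\subseteq S$, put
$$B_F(N)=\bigcap_{s\in F}s^{-1}N,\qquad C_F(N)=G/B_F(N),$$
with $B_\emptyset(N)=G$. Define
$$H^\star(\alpha,N)=\inf_F\frac{\log|C_F(N)|}{|F|},\qquad \ent^\star(\alpha)=\sup_{N\in\CC(G)}H^\star(\alpha,N),$$
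where $F$ runs over the non-empty finite subsets of $S$. Clearly $H^\star(\alpha,N)$ does not decrease when $N$ is made smaller.

A sequence $(F_n)$ of non-empty finite subsets of $S$ is a \emph{F\o lner sequence} if $|F_n\setminus sF_n|/|F_n|\to0$ for every $s\in S$. A countable cancellative monoid is \emph{amenable} if it has such a sequence. The next lemma is the usual infimum rule (see \cite{DFR}). We include its proof, since we work with monoids.

\begin{lemma}\label{inf}
For every F\o lner sequence $(F_n)$ of $S$,
$$H^\star(\alpha,N)=\lim_{n\to\infty}\frac{\log|C_{F_n}(N)|}{|F_n|}.$$
\end{lemma}
\begin{proof}
Let $f(F)=\log|C_F(N)|$. From $B_{Fs}(N)=s^{-1}B_F(N)$ we get $f(Fs)\leq f(F)$. Moreover,
\begin{equation}\label{incr}
f(F\cup\{x\})-f(F)=\log|x(B_F(N))N/N|.
\end{equation}
This increment lies between $0$ and $\log|G/N|$, and it does not increase when $F$ is enlarged.

Fix non-empty finite sets $T,F\subseteq S$, and enumerate $F^\circ=F\cap\bigcap_{t\in T}tF$ as $x_1,\ldots,x_k$. Put $\Delta_i=f(\{x_1,\ldots,x_i\})-f(\{x_1,\ldots,x_{i-1}\})$. By \eqref{incr},
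$$f(Tc)\geq f(Tc\cap F^\circ)\geq\sum_{x_i\in Tc}\Delta_i\qquad(c\in F).$$
By cancellativity, each $x_i$ lies in $Tc$ for at least $|T|$ elements $c\in F$. Summing over $c$ gives $|T|f(F^\circ)\leq|F|f(T)$, whence
$$\frac{f(F)}{|F|}\leq\frac{f(T)}{|T|}+\frac{|F\setminus F^\circ|}{|F|}\log|G/N|.$$
The last term tends to $0$ along a F\o lner sequence, and $T$ is arbitrary.
\end{proof}

An action of $\N^d$ is the same as a family of $d$ commuting endomorphisms, and the boxes $\{0,\ldots,n-1\}^d$ form a F\o lner sequence. For $d=1$ we recover $\ent^\star(\phi)$, and we abbreviate $B_{\{0,\ldots,n-1\}}(N)$ to $B_n(N)$. An action of $\Z^d$ has the same entropy as its restriction to $\N^d$.

The following facts are proved as for a single endomorphism \cite{DGS,DG}.

\begin{lemma}\label{mono}
Let $H$ be an $\alpha$-invariant subgroup of $G$.
\begin{itemize}
\item[(a)] If $H$ is normal and $\overline\alpha$ is the action induced on $G/H$, then $H^\star(\overline\alpha,N/H)=H^\star(\alpha,N)$ whenever $H\leq N\in\CC(G)$. Hence $\ent^\star(\overline\alpha)\leq\ent^\star(\alpha)$.
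\item[(b)] If $H$ has finite index, then $\ent^\star(\alpha\restriction_H)\leq\ent^\star(\alpha)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $H\leq B_F(N)$ and $B_F(N/H)=B_F(N)/H$.

(b) Let $M\in\CC(H)$ and let $N\in\CC(G)$ be its normal core in $G$. The subgroup $B_F(M)$, formed in $H$, contains $H\cap B_F(N)$. So $|C_F(M)|\leq|C_F(N)|$.
\end{proof}

For $S=\N^d$ the entropy can be read off from a single subgroup of $G/N$, by the classical device of the lexicographic past (see \cite{Sch}). Call a pair $(T,t)$ \emph{admissible} if $t\in\N^d$ and $T$ is a finite set of elements of $\N^d$ lexicographically smaller than $t$. Put
$$A(T,t)=t(B_T(N))N/N\leq G/N.$$

\begin{lemma}\label{past}
Let $\alpha$ be an action of $\N^d$ on $G$ and $N\in\CC(G)$. Among the subgroups $A(T,t)$ there is a smallest one, $A_N$, and $H^\star(\alpha,N)=\log|A_N|$. If $d=1$, then $[B_n(N):B_{n+1}(N)]=|A_N|$ for all large $n$.
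\end{lemma}
\begin{proof}
The group $A(T,t)$ decreases when $T$ grows. Also $A(T+s,t+s)\leq A(T,t)$, because $B_{T+s}(N)=s^{-1}B_T(N)$. Given two admissible pairs, it follows that
$$A\big((T_1+t_2)\cup(T_2+t_1),\,t_1+t_2\big)\leq A(T_1,t_1)\cap A(T_2,t_2).$$
As $G/N$ is finite, there is a smallest subgroup $A_N=A(T_0,t_0)$.

Let $F_n=\{0,\ldots,n-1\}^d$, and let $F_n^{<t}$ be the set of its elements lexicographically smaller than $t$. By \eqref{incr},
$$|C_{F_n}(N)|=\prod_{t\in F_n}|A(F_n^{<t},t)|.$$
Each factor is at most $|G/N|$. It equals $|A_N|$ if $t=t_0+s$ with $s\in\N^d$ and $T_0+s\subseteq F_n$, and this holds for all but $O(n^{d-1})$ elements $t\in F_n$. Lemma \ref{inf} gives $H^\star(\alpha,N)=\log|A_N|$. For $d=1$, the same argument shows that $A(\{0,\ldots,n-1\},n)=A_N$ for $n\geq t_0$.
\end{proof}

In particular, if $\alpha$ is an action of $\N^d$ with $\ent^\star(\alpha)<\infty$, then $\ent^\star(\alpha)=H^\star(\alpha,N)$ for some $N\in\CC(G)$.

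\section{Examples}\label{ex-sec}

Both constructions of this section rest on an elementary observation:
\begin{quote}
$(\dagger)$ if $(G_i)_{i\in I}$ are subgroups of $G$ that centralize one another and $\rho$ is a homomorphism from $G$ to a finite group, then $\rho(G_i)$ is Abelian for all but finitely many $i$.
\end{quote}
Indeed, for all but finitely many $i$ there is $j\neq i$ with $\rho(G_i)=\rho(G_j)$.

\begin{proposition}\label{ex1}
Let $P$ be a finite perfect group. The two-sided shift $\beta$ of $P^{(\Z)}$ has $\ent^\star(\beta)=\log|P|$.
\end{proposition}
\begin{proof}
By $(\dagger)$, a homomorphism from $P^{(\Z)}$ to a finite group kills all but finitely many of the direct factors. So every $N\in\CC(P^{(\Z)})$ contains some $N_r=\{x:x_i=1\text{ for }|i|\leq r\}$. Since $B_n(N_r)$ has index $|P|^{2r+n}$, we get $H^\star(\beta,N_r)=\log|P|$ for every $r$.
\end{proof}

With $d\geq2$ shifts at our disposal, the group need not be perfect. The idea is to generate it by elements supported on lines. These contribute no entropy themselves, but their commutators are supported at single points.

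\begin{proposition}\label{ex2}
Let $E$ be a finite group and $d\geq2$. There is a countable shift-invariant subgroup $G$ of $E^{\Z^d}$ on which the shift action $\alpha$ of $\Z^d$ has $\ent^\star(\alpha)=\log|E'|$.
\end{proposition}
\begin{proof}
Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$, and put $u_1=e_1$, $u_2=e_2$, $u_3=e_1+e_2$. An \emph{$i$-line} is a coset of $\Z u_i$, and $L_i(x)$ is the $i$-line through $x$. For $a\in E$ and $Y\subseteq\Z^d$, let $a_Y\in E^{\Z^d}$ be equal to $a$ on $Y$ and to $1$ elsewhere; we write $a_x$ for $a_{\{x\}}$. The shift by $s$ sends $a_Y$ to $a_{Y+s}$.

Let $G_i$ be generated by all $a_L$ with $a\in E$ and $L$ an $i$-line, and put
$$G=\langle G_1,G_2,G_3\rangle,\qquad D=(E')^{(\Z^d)}.$$
Lines of different directions meet in at most one point, and
\begin{equation}\label{comm}
[a_{L_i(x)},b_{L_j(x)}]=[a,b]_x\qquad(i\neq j).
\end{equation}
Hence $D$ is a normal subgroup of $G$, and the $G_i$ centralize one another modulo $D$. Therefore $G=DG_1G_2G_3$.

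For $N=\{g\in G:g(0)=1\}$, the inclusion $D\leq G$ gives $|C_F(N)|\geq|E'|^{|F|}$ for all $F$. So $\ent^\star(\alpha)\geq\log|E'|$.

For the converse, take any $N\in\CC(G)$, and let $\rho:G\to Q=G/N$ be the projection. To a line $L$ assign the \emph{colour} $(a\mapsto\rho(a_L))\in\Hom(E,Q)$. To a point $x$ assign
$$\zeta(x)=(a\mapsto\rho(a_x))\in\Hom(E',Q).$$
There are finitely many colours. By \eqref{comm}, $\zeta(x)$ is determined by the colours of any two of the three lines through $x$.

\smallskip
\emph{Claim.} There are $q\leq r$ in $\N_+$ such that, whenever $y\in\Z^d$ and $|y_k|>r$,
\begin{itemize}
\item[(i)] $\zeta(y)$ is trivial, if $k\geq3$;
\item[(ii)] $\zeta(y\pm qe_k)=\zeta(y)$, if $k\in\{1,2\}$.
\end{itemize}

Call the cosets of $\Z e_1+\Z e_2$ \emph{planes}. To each plane attach the subgroup generated by the $a_L$ with $L$ in that plane. These subgroups centralize one another. By $(\dagger)$ and \eqref{comm}, $\zeta$ is trivial outside finitely many planes. This gives (i) for large $r$.

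Identify one of the remaining planes with $\Z^2$. Suppose that the columns $\{i\}\times\Z$ and $\{i'\}\times\Z$ have the same colour, with $i\neq i'$. Using first the $1$-lines and then the $3$-lines, we get
$$\zeta(i',j)=\zeta(i,j),\qquad \zeta(i',j+i'-i)=\zeta(i,j)\qquad(j\in\Z).$$
So the function $\zeta(i,\cdot)$ depends only on the colour of the column, and it is periodic if that colour occurs at least twice. The same holds for rows. Hence there are $q,r_0\in\N_+$, valid for all planes, with
$$\zeta(i,j+q)=\zeta(i,j)\ \text{ if }|i|>r_0,\qquad \zeta(i+q,j)=\zeta(i,j)\ \text{ if }|j|>r_0.$$
Now let $|j|>r_0+q$, and choose $l$ with $|i+lq|>r_0$. Then
$$\zeta(i,j\pm q)=\zeta(i+lq,j\pm q)=\zeta(i+lq,j)=\zeta(i,j).$$
This is (ii) for $k=2$ and $r\geq r_0+q$. The case $k=1$ is symmetric, so the claim is proved.

\smallskip
Let $F_n=\{0,\ldots,n-1\}^d$, and define $\rho_n:G\to Q^{F_n}$ by $\rho_n(g)=(\rho(sg))_{s\in F_n}$. Then
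$$|C_{F_n}(N)|=|\rho_n(G)|\leq|\rho_n(D)|\prod_{i=1}^3|\rho_n(G_i)|.$$
The shift by $u_i$ fixes $G_i$ pointwise, and $F_n$ meets at most $2n^{d-1}$ of the $i$-lines. Hence $|\rho_n(G_i)|\leq|Q|^{2n^{d-1}}$.

The group $\rho_n(D)$ is generated by the subgroups $\{\rho_n(a_x):a\in E'\}$, for $x\in\Z^d$. They centralize one another and have order at most $|E'|$. The subgroup belonging to $x$ depends only on the pattern $(\zeta(x+s))_{s\in F_n}$. By (i), a non-trivial pattern can occur at $x$ only if $-r-n<x_k\leq r$ for all $k\geq3$. By (ii), we can move $x$ in steps $\pm qe_1$ and $\pm qe_2$, without changing the pattern, until these inequalities also hold for $k=1,2$. So there are at most $(n+2r)^d$ non-trivial patterns, and
$$\log|C_{F_n}(N)|\leq(n+2r)^d\log|E'|+6n^{d-1}\log|Q|.$$
By Lemma \ref{inf}, $H^\star(\alpha,N)\leq\log|E'|$.
\end{proof}

\section{Dichotomy for actions on Abelian groups}\label{ab-sec}

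The proof of the next theorem separates the operators of finite rank from the others. This is reminiscent of Amitsur's lemma on locally linearly dependent operators \cite{Am}. Amenability plays no role in the argument; it serves only to express the entropy as a limit, through Lemma \ref{inf}.

\begin{theorem}\label{abelian}
Let $\alpha$ be an action of a countably infinite cancellative monoid $S$ on an Abelian group $G$. Then $\ent^\star(\alpha)\in\{0,\infty\}$.
\end{theorem}
\begin{proof}
Fix $m\in\N_+$. The group $X=\Hom(G,\Z/m\Z)$ is compact in the topology of pointwise convergence. The rule $\chi s=\chi\circ\alpha(s)$ makes it a right module over the countable monoid ring $R=(\Z/m\Z)[S]$, and each element of $R$ acts continuously.

Let $Y$ be a finite subgroup of $X$, and let $N_Y$ be the common kernel of its elements. By duality for finite Abelian groups, $|G/N_Y|=|Y|$, and every $N\in\CC(G)$ is of the form $N_Y$ for suitable $m$ and $Y$. The common kernel of $\sum_{s\in F}Ys$ is $B_F(N_Y)$, so
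\begin{equation}\label{dual}
|C_F(N_Y)|=\Big|\sum_{s\in F}Ys\Big|.
\end{equation}

Consider the additive subgroup $J=\{r\in R: Xr\text{ is finite}\}$. For a non-empty finite $T\subseteq S$, let $R_T$ be the span of $T$ in $R$, and put
$$J_T=J\cap R_T,\qquad g(T)=\log[R_T:J_T],\qquad \delta_m=\inf_T\frac{g(T)}{|T|}.$$

Suppose first that $\delta_m>0$ for some $m$, and let $k\in\N_+$. For $(r_1,\ldots,r_k)\in R^k\setminus J^k$, the continuous homomorphism
$$X^k\to X,\qquad(\chi_1,\ldots,\chi_k)\mapsto\chi_1r_1+\ldots+\chi_kr_k$$
has infinite image. Its kernel is therefore closed with empty interior. By Baire's theorem, some $(\chi_1,\ldots,\chi_k)$ lies in none of these countably many kernels. Let $Y=\langle\chi_1,\ldots,\chi_k\rangle$. For every $F$, the homomorphism
$$R_F^k\to\sum_{s\in F}Ys,\qquad(r_i)\mapsto\sum_i\chi_ir_i$$
has kernel contained in $J_F^k$. By \eqref{dual}, $\log|C_F(N_Y)|\geq kg(F)\geq k\delta_m|F|$. Thus $H^\star(\alpha,N_Y)\geq k\delta_m$, and since $k$ is arbitrary, $\ent^\star(\alpha)=\infty$.

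Suppose now that $\delta_m=0$ for every $m$. Let $Y=\langle\chi_1,\ldots,\chi_k\rangle$ be any finite subgroup of $X$, and fix $T$. The subgroup $W=\sum_{r\in J_T}Xr$ is finite. For every $\chi\in X$, the image of $\chi R_T$ in $X/W$ has order at most $[R_T:J_T]$.

By cancellativity, only finitely many $c\in S$ are such that $cT$ meets a given finite set. Since $S$ is infinite, for each $l$ we can choose $c_1,\ldots,c_l$ with the sets $c_jT$ pairwise disjoint. Their union $F$ has $l|T|$ elements, and
$$\sum_{s\in F}Ys=\sum_{i=1}^k\sum_{j=1}^l(\chi_ic_j)R_T.$$
Hence $\log|C_F(N_Y)|\leq\log|W|+klg(T)$. Dividing by $l|T|$ and letting $l\to\infty$ gives $H^\star(\alpha,N_Y)\leq kg(T)/|T|$. The infimum over $T$ is $0$, so $\ent^\star(\alpha)=0$.
\end{proof}

Let $S$ act on the right on an Abelian group $K$, and let $(F_n)$ be a F\o lner sequence. The algebraic entropy of this action (see \cite{DFG}) is
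$$\sup\left\{\lim_{n\to\infty}\frac{\log|\sum_{s\in F_n}Ys|}{|F_n|}:\ Y\leq K\text{ finite}\right\}.$$

\begin{corollary}
The algebraic entropy of an action of a countably infinite cancellative amenable monoid by continuous endomorphisms of a compact Abelian group $K$ is zero or infinite.
\end{corollary}
\begin{proof}
Let $\alpha$ be the dual action on the discrete Pontryagin dual $G$ of $K$. The subgroup $\{x\in K:mx=0\}$ is identified with $\Hom(G,\Z/m\Z)$. By \eqref{dual} and Lemma \ref{inf}, the algebraic entropy equals $\ent^\star(\alpha)$.
\end{proof}

\section{Adjoint algebraic entropy and perfect groups}\label{perf-sec}

In this section $G$ is an arbitrary group, $\phi\in\End(G)$ and $N\in\CC(G)$. By Lemma \ref{past}, $H^\star(\phi,N)=\log a$ for some $a\in\N_+$. We show that $a$ is the order of a perfect group whenever $\ent^\star(\phi)<\infty$.

Put $Q=G/N$, and define
$$\pi:G\to Q^\N,\qquad\pi(g)=(\phi^n(g)N)_{n\in\N}.$$
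Let $K$ be the closure of $\pi(G)$. The left shift $\sigma$ satisfies $\sigma\pi=\pi\phi$, so it restricts to a continuous endomorphism of the profinite group $K$. The open normal subgroups
$$K_n=\{x\in K:x_0=\ldots=x_{n-1}=1\}$$
form a base of neighbourhoods of $1$, and $\pi^{-1}K_n=B_n(N)$. Since $\pi(G)$ is dense, taking preimages under $\pi$ preserves the indices of open subgroups. So there is $n_0$ with $[K_n:K_{n+1}]=a$ for all $n\geq n_0$. Put $U=K_{n_0}$.

The next two lemmas belong to the standard theory of group shifts; compare \cite{K,Wi}, and \cite{GW} for contracting automorphisms. We prove them in the form needed here.

\begin{lemma}\label{tau}
There is a continuous injective endomorphism $\tau$ of $U$ such that $\sigma\tau=id_U$ and $\tau^jU=K_{n_0+j}$ for all $j\in\N$.
\end{lemma}
\begin{proof}
Let $n\geq n_0$. The shift induces an injective homomorphism $K_{n+1}/K_{n+2}\to K_n/K_{n+1}$ between groups of order $a$. Hence $K_n=\sigma(K_{n+1})K_{n+1}$. Applying this successively to $n,n+1,\ldots$, we get $K_n=\sigma(K_{n+1})K_j$ for all $j>n$. As $\sigma(K_{n+1})$ is closed, $\sigma(K_{n+1})=K_n$.

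Moreover, $\sigma$ is injective on $K_1$. So $\sigma:K_{n+1}\to K_n$ is a topological isomorphism for every $n\geq n_0$. Let $\tau$ be the inverse of $\sigma:K_{n_0+1}\to U$.
\end{proof}

Since $U=\sigma\tau U\leq\sigma U$, the subgroups $\sigma^jU$ form an ascending chain of open subgroups of $K$. It stabilizes at some
$$K^\circ=\sigma^eU,\qquad\text{with }\sigma K^\circ=K^\circ.$$
The subgroup $H=\pi^{-1}K^\circ$ is $\phi$-invariant and has finite index in $G$, and $\pi(H)$ is dense in $K^\circ$.

\begin{lemma}\label{core}
\begin{itemize}
\item[(a)] If $V$ is an open subgroup of $K^\circ$ with $\sigma V\leq V$, then $V=K^\circ$.
\item[(b)] If $V$ is a proper open normal subgroup of $K^\circ$, then $H^\star(\phi\restriction_H,\pi^{-1}V)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For some $j$ we have $\tau^jU\leq V$. Hence $K^\circ=\sigma^{e+j}\tau^jU\leq V$.

(b) Put $V_n=K^\circ\cap\bigcap_{i<n}\sigma^{-i}V$. Then $\pi^{-1}V_n$ is the subgroup $B_n(\pi^{-1}V)$, formed in $H$. If the entropy were zero, Lemma \ref{past} and density would give $V_n=V_{n+1}$ for some $n\geq1$. Then $\sigma V_n\leq V_n\leq V$, contradicting (a).
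\end{proof}

A profinite group is \emph{topologically perfect} if its derived subgroup is dense.

\begin{lemma}\label{perfect}
If $\ent^\star(\phi)<\infty$, then $K^\circ$ is topologically perfect.
\end{lemma}
\begin{proof}
Otherwise $K^\circ$ has a proper open normal subgroup $V$ with Abelian quotient, and $\pi^{-1}V$ contains $H'$. By Lemmas \ref{core}(b) and \ref{mono}(a), the endomorphism induced by $\phi$ on $H/H'$ has positive adjoint entropy. This entropy is infinite by Theorem \ref{abelian}. Lemma \ref{mono} now yields $\ent^\star(\phi)=\infty$.
\end{proof}

The quotient $U/\tau U$ has order $a$, but it need not be perfect. We replace $U$ by a smaller open subgroup that gives a quotient of the same order.

\begin{theorem}\label{one}
Let $G$ be a group, let $\phi\in\End(G)$ have $\ent^\star(\phi)<\infty$, and let $N\in\CC(G)$. Then there are $M_2\leq M_1$ in $\CC(G)$ such that $M_1/M_2$ is perfect and $H^\star(\phi,N)=\log|M_1/M_2|$.
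\end{theorem}
\begin{proof}
Let $U^{[0]}=U$, and let $U^{[k+1]}$ be the closure of the derived subgroup of $U^{[k]}$. We claim that
$$\sigma^eU^{[k]}=K^\circ\qquad(k\in\N).$$
This holds for $k=0$. If it holds for $k$, then $\sigma^eU^{[k+1]}$ is a closed subgroup of $K^\circ$ containing $(K^\circ)'$, so it equals $K^\circ$ by Lemma \ref{perfect}.

The kernel $Z$ of $\sigma^e\restriction_U$ is finite, since its elements are supported on $\{0,\ldots,e-1\}$. By the claim, $U=ZU^{[k]}$, so $[U:U^{[k]}]\leq|Z|$ for every $k$. The closed derived series of $U$ therefore stabilizes at an open, topologically perfect subgroup $L=U^{[k]}$.

The terms of this series are invariant under continuous endomorphisms, so $\tau L\leq L$. Furthermore, $L$ and $\tau L$ are the $k$-th terms of the closed derived series of $K_{n_0}$ and $K_{n_0+1}$. Both are thus normal in $K$. Since $\tau$ is injective,
$$[U:L]\,[L:\tau L]=[U:\tau U]\,[\tau U:\tau L]=a\,[U:L].$$
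So $\tau L$ is open and $L/\tau L$ has order $a$. Being a finite continuous quotient of $L$, this group is perfect. Put $M_1=\pi^{-1}L$ and $M_2=\pi^{-1}(\tau L)$. By density, $M_1/M_2\cong L/\tau L$.
\end{proof}

\section{Commuting endomorphisms and derived subgroups}\label{comm-sec}

For actions of $\N^d$ we need a fact about finite groups. Its proof uses the theorem of Feit and Thompson \cite{FT} that every finite group of odd order is solvable.

\begin{lemma}\label{finite}
Let $Q$ be a finite group and $A$ a normal subgroup of $Q$ contained in $Q'$. Then $|A|=|E'|$ for some finite group $E$ in the variety generated by $Q$.
\end{lemma}
\begin{proof}
The orders of the derived subgroups of the finite members of a variety are closed under multiplication. By taking a chief series of $Q$ through $A$ and passing to quotients, we may assume that $A$ is minimal normal. If $A$ is non-Abelian, it is perfect and we take $E=A$. So let $A$ be an elementary Abelian $p$-group. It suffices to find $E$ with $|E'|=p$ or $|E'|=|A|$.

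Let $P$ be a Sylow $p$-subgroup of $Q$. If $P$ is non-Abelian, it has a normal subgroup of index $p$ in $P'$, and we let $E$ be the corresponding quotient of $P$.

Assume that $P$ is Abelian. Since $A\leq P$, the order of $\overline Q=Q/C_Q(A)$ is prime to $p$. The transfer $Q\to P$ is trivial on $Q'$ and sends each $z\in P\cap Z(Q)$ to $z^{[Q:P]}$. Hence $P\cap Z(Q)\cap Q'=1$. So $A$ is not central, that is, $\overline Q\neq1$.

If $|\overline Q|$ is even, then $p$ is odd, and some $x\in Q$ acts on $A$ as an involution. It inverts some $v\in A\setminus\{1\}$. The derived subgroup of $E=\langle v,x\rangle$ is $\langle v\rangle$, of order $p$.

If $|\overline Q|$ is odd, then $\overline Q$ has a non-trivial Abelian normal subgroup $\overline B=B/C_Q(A)$. The subgroup $[A,B]$ is non-trivial and normal in $Q$, so it equals $A$. Hence $E=A\rtimes\overline B$ has $E'=A$. Finally, $E$ is a quotient of $A\rtimes B$, which embeds in $Q\times Q$ by $(v,b)\mapsto(vb,b)$.
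\end{proof}

\begin{theorem}\label{several}
Let $\alpha$ be an action of $\N^d$ on a group $G$ with $\ent^\star(\alpha)<\infty$, and let $N\in\CC(G)$. Then $H^\star(\alpha,N)=\log|E'|$ for some finite group $E$ in the variety generated by $G$.
\end{theorem}
\begin{proof}
Choose $t_1\in\N^d$ so that $t_1(G)N/N$ has the least possible order. Then $(t_1+s)(G)N=t_1(G)N$ for all $s\in\N^d$. Consequently $N_1=t_1^{-1}N$ satisfies $s(G)N_1=G$ for all $s$. Moreover, $B_F(N_1)=B_{F+t_1}(N)$, and a translate of a F\o lner sequence of $\N^d$ is again a F\o lner sequence. So $H^\star(\alpha,N_1)=H^\star(\alpha,N)$ by Lemma \ref{inf}.

Replacing $N$ by $N_1$, we may assume that each map $g\mapsto s(g)N$ is onto $Q=G/N$. The subgroup $A_N$ of Lemma \ref{past} is the image of a normal subgroup of $G$ under one of these maps. Hence it is normal in $Q$.

The action induced on $G/G'$ has finite adjoint entropy by Lemma \ref{mono}(a), and so zero adjoint entropy by Theorem \ref{abelian}. Thus $H^\star(\alpha,M)=0$ for $M=NG'$. By Lemma \ref{past}, there is an admissible pair $(T,t)$ with $t(B_T(M))\leq M$. Since $B_T(N)\leq B_T(M)$,
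$$A_N\leq t(B_T(N))N/N\leq M/N=Q'.$$
Now apply Lemma \ref{finite} and the equality $H^\star(\alpha,N)=\log|A_N|$.
\end{proof}

\section{The set of values}\label{main-sec}

\begin{theorem}\label{main}
Let $\V$ be a variety of groups.
\begin{itemize}
\item[(a)] The finite values of $\ent^\star(\phi)$, for $G\in\V$ and $\phi\in\End(G)$, are exactly the numbers $\log|P|$, where $P\in\V$ is finite and perfect.
\item[(b)] For each $d\geq2$, the finite values of $\ent^\star(\alpha)$, for actions $\alpha$ of $\N^d$ on groups in $\V$, are exactly the numbers $\log|E'|$, where $E\in\V$ is finite.
\end{itemize}
Each of these values is attained by automorphisms of a countable, locally finite, residually finite group in $\V$. If $\V$ is non-trivial, the value $\infty$ is attained as well.
\end{theorem}
\begin{proof}
A finite adjoint entropy is equal to $H^\star(\alpha,N)$ for some $N$, by Lemma \ref{past}. So it has the stated form, by Theorem \ref{one} in case (a) and by Theorem \ref{several} in case (b).

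Conversely, Propositions \ref{ex1} and \ref{ex2} realize the stated values on countable subgroups of direct powers of $P$ and $E$. Such subgroups lie in $\V$, and they are locally finite and residually finite.

Finally, a non-trivial variety contains $\Z/p\Z$ for some prime $p$. The shift action of $\N^d$ on $(\Z/p\Z)^{(\Z^d)}$ has adjoint entropy at least $\log p$, which forces the value $\infty$ by Theorem \ref{abelian}.
\end{proof}

The smallest non-trivial perfect group is the alternating group $A_5$; for the further orders listed in the introduction, see \cite{HP}. The group of upper unitriangular $3\times3$ matrices over $\Z/m\Z$ has derived subgroup of order $m$. This gives the following.

\begin{corollary}
\begin{itemize}
\item[(a)] For every group endomorphism $\phi$, either $\ent^\star(\phi)=0$ or $\ent^\star(\phi)\geq\log60$, and the value $\log 60$ is attained.
\item[(b)] For $d\geq2$, the values of the adjoint algebraic entropy of the actions of $\N^d$ on groups are $\infty$ and $\log m$, for $m\in\N_+$. All of them occur on nilpotent groups of class at most two.\hfill$\qed$
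\end{itemize}
\end{corollary}

A finite group is non-solvable exactly when it has a non-trivial perfect subgroup. So Theorem \ref{main} also identifies the varieties in which the dichotomy holds.

\begin{corollary}
Let $\V$ be a variety of groups and $d\geq2$.
\begin{itemize}
\item[(a)] The dichotomy holds for all endomorphisms of groups in $\V$ if and only if every finite group in $\V$ is solvable.
\item[(b)] It holds for all actions of $\N^d$ on groups in $\V$ if and only if every finite group in $\V$ is Abelian.\hfill$\qed$
\end{itemize}
\end{corollary}

For an individual group, the next result shows that the dichotomy can fail only in the presence of finite quotients like those of Proposition \ref{ex1}.

\begin{theorem}\label{simple}
Let $G$ be a group and $\phi\in\End(G)$, with $0<\ent^\star(\phi)<\infty$. Then there are a $\phi$-invariant subgroup $H$ of finite index and a non-Abelian finite simple group $\Sigma$ such that $H$ maps onto $\Sigma^n$ for every $n\in\N_+$.
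\end{theorem}
\begin{proof}
Choose $N$ with $H^\star(\phi,N)>0$, and use the notation of Section \ref{perf-sec}. As $a>1$, the group $K^\circ$ is non-trivial. Let $V$ be maximal among its proper open normal subgroups. The simple group $\Sigma=K^\circ/V$ is non-Abelian by Lemma \ref{perfect}.

Since $\sigma K^\circ=K^\circ$, each subgroup $K^\circ\cap\sigma^{-j}V$ is normal in $K^\circ$, with quotient $\Sigma$. Infinitely many of these subgroups are distinct, for otherwise their intersection would contradict Lemma \ref{core}(a). Because $\Sigma$ is non-Abelian simple, the quotient of $K^\circ$ by the intersection of $n$ distinct ones is $\Sigma^n$. The density of $\pi(H)$ in $K^\circ$ completes the proof.
\end{proof}

\begin{corollary}\label{solv}
Suppose that $G$ has a subgroup of finite index all of whose finite quotients are solvable. Then $\ent^\star(\phi)\in\{0,\infty\}$ for every $\phi\in\End(G)$.
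\end{corollary}
\begin{proof}
Let $k$ be the index of that subgroup. Every finite quotient of $G$ has a solvable normal subgroup of index at most $k!$, and so does every section of such a quotient. If $0<\ent^\star(\phi)<\infty$, then each group $\Sigma^n$ of Theorem \ref{simple} is such a section. This forces $|\Sigma|^n\leq k!$ for all $n$, a contradiction.
\end{proof}

This answers the questions from \cite[Problem 6.2.6]{DG} recalled in the introduction. The dichotomy holds for nilpotent groups, and more generally for all groups with a locally solvable subgroup of finite index. It fails for the locally finite group $A_5^{(\Z)}$.

We conclude with a counterpart, for arbitrary groups, of the description of zero adjoint entropy in \cite[Corollary 7.7]{DGS}. The quotients $G/pG$ used there are replaced by simple quotients of invariant subgroups.

\begin{corollary}
Let $G$ be a group and $\phi\in\End(G)$. The following conditions are equivalent:
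\begin{itemize}
\item[(a)] $\ent^\star(\phi)=0$;
\item[(b)] whenever $H$ is a $\phi$-invariant subgroup of finite index and $M\in\CC(H)$ is such that $H/M$ is simple, $M$ contains a $\phi$-invariant subgroup of finite index.
\end{itemize}
\end{corollary}
\begin{proof}
(a)$\Rightarrow$(b) By Lemma \ref{mono}(b), $H^\star(\phi\restriction_H,M)=0$. By Lemma \ref{past}, the chain $B_n(M)$, formed in $H$, stabilizes. Its last term is the required subgroup.

(b)$\Rightarrow$(a) Suppose that $H^\star(\phi,N)>0$, so that $K^\circ\neq1$ in the notation of Section \ref{perf-sec}. Let $V$ be maximal among the proper open normal subgroups of $K^\circ$, and put $M=\pi^{-1}V$. Then $H/M$ is simple, and $H^\star(\phi\restriction_H,M)>0$ by Lemma \ref{core}(b). A $\phi$-invariant subgroup of $M$ lies in every $B_n(M)$, so it cannot have finite index.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} R.L. Adler, A.G. Konheim, M.H. McAndrew, Topological entropy, Trans. Amer. Math. Soc. 114 (1965) 309--319.

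\bibitem{Am} S.A. Amitsur, Generalized polynomial identities and pivotal monomials, Trans. Amer. Math. Soc. 114 (1965) 210--226.

\bibitem{BL} Z. Bai, B. Liang, Mean weak length, arXiv:2605.06715.

\bibitem{DFG} D. Dikranjan, A. Fornasiero, A. Giordano Bruno, Algebraic entropy for amenable semigroup actions, J. Algebra 556 (2020) 467--546.

\bibitem{DG} D. Dikranjan, A. Giordano Bruno, Topological entropy and algebraic entropy for group endomorphisms, arXiv:1308.4019.

\bibitem{DGS} D. Dikranjan, A. Giordano Bruno, L. Salce, Adjoint algebraic entropy, J. Algebra 324 (2010) 442--463; arXiv:1006.5204.

\bibitem{DGSZ} D. Dikranjan, B. Goldsmith, L. Salce, P. Zanardo, Algebraic entropy for Abelian groups, Trans. Amer. Math. Soc. 361 (2009) 3401--3434.

\bibitem{DFR} T. Downarowicz, B. Frej, P.-P. Romagnoli, Shearer's inequality and infimum rule for Shannon entropy and topological entropy, in: Dynamics and Numbers, Contemp. Math. 669, Amer. Math. Soc., 2016, pp. 63--75.

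\bibitem{FT} W. Feit, J.G. Thompson, Solvability of groups of odd order, Pacific J. Math. 13 (1963) 775--1029.

\bibitem{G} A. Giordano Bruno, Adjoint entropy vs topological entropy, Topology Appl. 159 (2012) 2404--2419.

\bibitem{GS} A. Giordano Bruno, L. Salce, A soft introduction to algebraic entropy, Arab. J. Math. 1 (2012) 69--87.

\bibitem{GW} H. Gl\"ockner, G.A. Willis, Classification of the simple factors appearing in composition series of totally disconnected contraction groups, J. Reine Angew. Math. 643 (2010) 141--169.

\bibitem{HP} D.F. Holt, W. Plesken, Perfect Groups, Oxford University Press, 1989.

\bibitem{K} B. Kitchens, Expansive dynamics on zero-dimensional groups, Ergodic Theory Dynam. Systems 7 (1987) 249--261.

\bibitem{SZ} L. Salce, P. Zanardo, Abelian groups of zero adjoint entropy, Colloq. Math. 121 (2010) 45--62.

\bibitem{Sch} K. Schmidt, Dynamical Systems of Algebraic Origin, Progr. Math. 128, Birkh\"auser, 1995.

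\bibitem{W} M.D. Weiss, Algebraic and other entropies of group endomorphisms, Math. Systems Theory 8 (1974/75) 243--248.

\bibitem{Wi} M. Wibmer, Expansive dynamics on profinite groups, arXiv:2008.00755.

\end{thebibliography}

\end{document}
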